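\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\DR{\mathcal{D}\mathcal{R}}
\def\les{\lesssim}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Quadratic derivative Schr\"odinger equations]{Quadratic derivative Schr\"odinger equations in the plane: a short proof of well-posedness up to scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bejenaru's local well-posedness theorem for quadratic derivative Schr\"odinger equations in $2+1$ dimensions, with small data having one angular derivative and some decay. It rests on the classical local smoothing estimate and one weighted Cauchy--Schwarz inequality, and it shows that any positive rate of decay is enough.
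\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{E}
\begin{cases}
iu_t-\Delta u=B(u,u), & t\in\R,\ x\in\R^2,\\
u(0)=u_0.
\end{cases}
\end{equation}
Write $u^+=u$ and $u^-=\bar u$, and fix $k\in\{1,2\}$. The form $B(u,v)$ is a linear combination of the products $\partial^\alpha u^\pm\,\partial^\beta v^\pm$ with $|\alpha|,|\beta|\le1$ and $|\alpha|+|\beta|\le k$. The scaling exponent is $s_c=k-1$.

The derivative in the nonlinearity has to be regained from the linear flow. Mizohata \cite{Mi} showed that a linear term $b_1(x)\cdot\nabla u$ admits an $L^2$ theory only if the integrals of $\mathrm{Re}\,b_1\cdot\omega$ over segments of direction $\omega$ are bounded. In \eqref{E} the coefficient is the solution itself, so one asks the data to decay. Kenig, Ponce and Vega \cite{KPV1,KPV3} used local smoothing to solve such equations in weighted Sobolev spaces of high order. When both factors are conjugated, Gr\"unrock \cite{Gr} reached $s>s_c$ without decay. For general $B$, Bejenaru obtained $s>s_c+1$ under a decay condition \cite{Be2}, a result extended to large data in \cite{BT}. He obtained $s>s_c$ under decay and a little spherical symmetry \cite{Be1}, and this is the theorem we prove again.

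Let $\cR=x_1\partial_2-x_2\partial_1$. Fix $c_0\ge0$, and let $\cD$ be the operator with left symbol
$$d(x,\xi)=\Big(1+\frac{\la x\ra^2}{c_0+\la\xi\ra^2}\Big)^{\g/2}.$$
The space $\DR\mathcal X$ consists of those $f$ for which $f$, $\cD f$ and $\cD\cR f$ belong to $\mathcal X$. In \cite{Be1} one has $\frac12<\g<1$. Our hypothesis is
\begin{equation}\label{A}
0<\g\le1,\qquad s>s_c,\qquad\text{and}\quad 2s>\g+s_c\quad\text{or}\quad B\text{ is a divergence}.
\end{equation}
Here a divergence is a combination of the terms $\partial_j(u^\pm v^\pm)$. The last condition in \eqref{A} is automatic for $k=2$, and it also holds for $u\,\partial_ju$ and $\bar u\,\partial_j\bar u$.

In Section \ref{spaces} we define a space $E^s$ for the solution and a space $N^s$ for the right hand side. We write $E^s(I)$ for the space of restrictions to a time interval $I$. The linear and bilinear estimates are as follows.

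\begin{theorem}\label{lin}
Let $I=[t_0,t_1]\subset[0,T]$. Then $E^s(I)\subset C(I;\DR H^s)$, and the solution of $iu_t-\Delta u=F$, $u(t_0)=g$ satisfies
$$\|u\|_{E^s(I)}\les\|g\|_{\DR H^s}+\|F\|_{N^s}.$$
The constants do not depend on $I$. Moreover $\|1_IF\|_{N^s}\to0$ as $|I|\to0$.
\end{theorem}

\begin{theorem}\label{bil}
Under \eqref{A} we have $\|B(u,v)\|_{N^s}\les\|u\|_{E^s}\|v\|_{E^s}$.
\end{theorem}

They lead to the main result, in which $Z^{s,5}$ is the auxiliary space of \cite{Be1}.

\begin{theorem}\label{main}
Assume \eqref{A} and let $T>0$. There is $\delta>0$ such that the following holds whenever $\|u_0\|_{\DR H^s}<\delta$.

a) The problem \eqref{E} has a unique solution in $E^s([0,T])\subset C([0,T];\DR H^s)$, and it is a Lipschitz function of $u_0$.

b) The same is true with $C([0,T];\DR H^s)\cap\DR Z^{s,5}$ in place of $E^s([0,T])$.
\end{theorem}

Part b) contains the theorem proved in \cite{Be1}, which concerns $k=2$, and confirms the suggestion made there that any $\g>0$ should suffice. It is also asserted in \cite{Be1} that the argument adapts to $k=1$ for all $s>0$. Theorem \ref{main} proves this, except for non-divergence terms with $s\le\g/2$. For $s<\g/2$ the assertion is false:

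\begin{proposition}\label{cex}
Let $B(u,u)=\bar u\,\partial_1u$ or $u\,\partial_1\bar u$, let $0<s<\g/2$ and $T>0$. There are radial Schwartz data tending to $0$ in $\DR H^s$ whose solutions satisfy $\|u(T)\|_{\DR H^s}\to\infty$.
\end{proposition}

We do not decide the single value $s=\g/2$ for these terms.

Here is the idea of the proof. In \cite{Be1} the bilinear estimate comes from a case by case study of convolutions of paraboloids and thin annuli. Bourgain spaces lose a logarithm of the high frequency there, so the low-high interactions are studied a second time for wave packets. We replace both analyses by two observations.

First, averaging over rotations makes three interacting waves radial. For radial waves of frequencies $\mu\les\l$, one Cauchy--Schwarz inequality, weighted by the area of the frequency triangle, gives
$$\Big|\int u_\mu v_\l z_\l\Big|\les\l^{-1}(\mu\l)^{2\e}\|u_\mu\|_{X^{0,\frac12+\e}}\|v_\l\|_{X^{0,\frac12-\e}}\|z_\l\|_{X^{0,\frac12-\e}}.$$
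This loses $\l^{2\e}$, but needs less than half a modulation derivative on the fast waves. Second, a wave of frequency $\l$ crosses a ball of radius $R$ in time $R/\l$, so its $X^{0,\frac12-\e}$ norm on the ball is smaller by a factor $(R/\l)^\e$. The decay of $u_\mu$ confines both fast waves to such a ball, with $R\approx\mu$. The two gains cancel the loss in $\l$ exactly.

Several ingredients have earlier sources. Using $\cR$ to get an $L^\infty$ bound in the angle is the idea of \cite{Be1}. The closest relatives of Proposition \ref{tri} are the convolution estimates of that paper and their generalization, with a logarithmic loss, by Hirayama, Kinoshita and Okamoto \cite{HKO}. The Cauchy--Schwarz method is that of \cite{KPV2}. Local smoothing norms were used to repair logarithmic divergences of Bourgain spaces by Ionescu and Kenig \cite{IK}. The way a spatial cutoff blurs small modulations is exploited by Haberman and Tataru \cite{HT}.

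Sections \ref{pf}--\ref{sbil} prove Theorem \ref{main} a). Section \ref{sY} is needed only to keep $Z^{s,5}$ in the statement, and Section \ref{scex} proves Proposition \ref{cex}. No result of \cite{Be1} is used.

\section{Proof of the main theorem}\label{pf}

We deduce part a) from Theorems \ref{lin} and \ref{bil}. They show that the map
$$u\mapsto e^{-it\Delta}u_0-i\int_0^te^{-i(t-t')\Delta}B(u,u)(t')\,dt'$$
is a contraction on a ball of radius $C\delta$ in $E^s([0,T])$. Its fixed point $u$ is a Lipschitz function of $u_0$.

Let $u'\in E^s([0,T])$ be another solution, of any size. Suppose that $u'=u$ up to a time $t_0<T$, and let $I=[t_0,t_0+h]$. Theorem \ref{lin} with $F=1_IB(u',u')$ gives $\|u'\|_{E^s(I)}\les\delta$ for small $h$. Then $\|u-u'\|_{E^s(I)}\les\delta\|u-u'\|_{E^s(I)}$, so $u'=u$ on $I$. By continuity $u'=u$ on $[0,T]$.

\section{Definition of the spaces}\label{spaces}

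We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, and
$$\z=(\tau,\xi),\qquad\s=\tau-|\xi|^2,\qquad\la\z\ra=(1+\tau^2+|\xi|^4)^{1/4}.$$
Thus $\la\z\ra^2\approx\la\s\ra+|\xi|^2$. The letters $\l,\mu,\nu,L$ denote dyadic numbers $\ge1$. The $P_\l$ are radial Littlewood--Paley projections in $\xi$, and $Q_L$ is the sharp projection to modulations $L\le\la\s\ra<2L$. Set
$$\|u\|_{X^\beta}=\|\la\s\ra^\beta\hat u\|_{L^2},\qquad\cL=\partial_t+i\Delta+1.$$
The symbol of $\cL$ is $1+i\s$, so $\cL$ maps $X^{\beta}$ isometrically onto $X^{\beta-1}$. We fix $\e>0$, small in terms of $s$ and $\g$, and put $b=\frac12-\e$.

We use two classical facts. The Strichartz estimate gives $\|Q_Lu\|_{L^4}\les L^{1/2}\|u\|$, see \cite{Ta}. Multiplication by the characteristic function of an interval is uniformly bounded on $H^b(\R)$, see \cite{St}, and hence on $X^{\pm b}$.

A function has \emph{size $\l$} if $|\xi|\les\l\les\la\z\ra$ on its spectrum, that is, on the support of its space-time Fourier transform. A \emph{multiplier at scale $\l$} has symbol supported in $|\xi|\les\l$, and its kernel is a measure $m$ with $\int\la x\ra\,d|m|(t,x)\les1$. Examples are $P_\l$ and $\l^{-1}\partial_jP_{\le C\l}$. Another is a smooth cutoff $\Pi$ to $|\xi|\le C\l$, $\la\z\ra\ge\l/C$, which for large $C$ fixes a given function of size $\l$.

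Choose a real radial Schwartz function $\chi_1(x)$ with $\chi_1(0)=1$ and spectrum in the unit ball. For $1\le R\le\infty$ let $\chi_{R,y}=\chi_1((x-y)/R)$ and $\chi_R=\chi_{R,0}$, so that $\chi_\infty=1$. With $M_R=1+\l/R$ we define
$$\|v\|_{V_\l}=\sup_{R,y}M_R^{\e}\|\chi_{R,y}v\|_{X^b},\qquad\|F\|_{N_\l}=\sup_{\|z\|_{V_\l}\le1}|\la F,z\ra|.$$
Both norms are translation invariant, so the multipliers above are bounded on them.

To measure decay let $w=\la\cdot\ra^\g*\chi_1^2$ and $w_\l=w(x/\l)$. Then $w$ is radial, $w\approx\la x\ra^\g$ and $|\partial^\alpha w|\les\la x\ra^{\g-|\alpha|}$. Since $w_\l$ and $\chi_{R,y}$ have bounded spectrum, multiplication by them preserves size. Finally,
$$|F|_\l=\|w_\l F\|_{N_\l}+\|w_\l\cR F\|_{N_\l},$$
$$\|F\|_{N^s}^2=\sum_\l\l^{2s}|P_\l F|_\l^2,\qquad\|u\|_{E^s}=\|\cL u\|_{N^s}.$$
The data norm has a similar form.

\begin{lemma}\label{data}
$\|g\|_{\DR H^s}^2\approx\sum_\l\sum_{j=0}^1\l^{2s}\|w_\l\cR^jP_\l g\|_{L^2_x}^2$.
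\end{lemma}

\begin{proof}
We use the calculus of \cite[\S\S18.5--18.6]{Ho} for the metric $(\la x\ra+\la\xi\ra)^{-2}dx^2+\la\xi\ra^{-2}d\xi^2$. In it, symbols of weight $1$ give bounded operators on $L^2$. Composition multiplies the symbols, up to an error smaller by the factor $h=(\la x\ra+\la\xi\ra)^{-1}\la\xi\ra^{-1}$.

The operator $\la D\ra^s\cD$ and the $\ell^2$-valued operator $A=(\l^sw_\l P_\l)_\l$ are elliptic with the same weight $\la\xi\ra^sd$. A parametrix therefore gives $A=K\la D\ra^s\cD+K'$, where $K$ has weight $1$ and $K'$ has weight $h$. The same holds with the two operators exchanged. Apply these identities to $g$ and $\cR g$, noting that $K'\cR$ has weight $1$.
\end{proof}

\section{The linear estimates}\label{slin}

\subsection{Estimates at one frequency}

The following are forms of the local smoothing estimates of \cite{KPV1}.

\begin{lemma}\label{ls}
If $v$ has size $\l$, then
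\begin{equation}\label{tr}
\|\chi_{R,y}Q_{\le L}v\|\les(L/M_R)^{1/2}\|v\|.
\end{equation}
If $|\xi|\approx\l$ on the spectrum of $\chi_{R,y}G$, then
\begin{equation}\label{kpv}
\|\chi_{R',y'}\cL^{-1}\chi_{R,y}G\|\les\l^{-1}(RR')^{1/2}\|G\|.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{tr} is trivial unless $L\ll M_R$. In that case $\l\gg R$ and $|\xi|\approx\l$ on the spectrum of $Q_{\le L}v$. By symmetry assume $|\xi_1|\ge|\xi_2|$ there. For fixed $(\tau,\xi_2)$ the variable $\xi_1$ lies in a set of measure $O(L/\l)$. Hence $\|Q_{\le L}v\|_{L^\infty_{x_1}L^2_{t,x_2}}\les(L/\l)^{1/2}\|v\|$, which gives \eqref{tr}.

After a Fourier transform in $(t,x_2)$, $\cL$ becomes $i(\partial_1^2-a^2)$ with $a^2=\xi_2^2-\tau+i$ and $\mathrm{Re}\,a>0$. The fundamental solution $-e^{-a|x_1|}/2a$ of $\partial_1^2-a^2$ has derivative bounded by $\frac12$. So $\partial_1\cL^{-1}$ maps $L^1_{x_1}L^2_{t,x_2}$ to $L^\infty_{x_1}L^2_{t,x_2}$, and likewise for $\partial_2$. Where $|\xi|\approx\l$ we can write $1=\l^{-1}(m_1\partial_1+m_2\partial_2)$ with multipliers $m_j$ at scale $\l$. H\"older's inequality in $x_j$ now gives \eqref{kpv}.
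\end{proof}

It is convenient to introduce
$$\|v\|_*=\sup_LL^{1/2}\|Q_Lv\|+\sup_{R,y}M_R^{1/2}\|\chi_{R,y}v\|.$$
By \eqref{tr}, functions of size $\l$ satisfy
\begin{equation}\label{star}
\|Q_{\le L}v\|_*\les L^{1/2}\|v\|.
\end{equation}

\begin{lemma}\label{key}
a) We have $\|v\|_{X^b}\le\|v\|_{V_\l}\les\l^\e\|v\|_{X^b}$, and hence
$$\l^{-\e}\|F\|_{X^{-b}}\les\|F\|_{N_\l}\le\|F\|_{X^{-b}}.$$

b) If $v$ has size $\l$, then
$$\|v\|_*+\|v\|_{V_\l}+\l^{-\e}\|v\|_{X^{1-b}}+\|v\|_{C_tL^2_x}\les\|\cL v\|_{N_\l}.$$
\end{lemma}

\begin{proof}
a) Write $\chi=\chi_{R,y}$ and $M=M_R$, and let $v$ have size $\l$. Multiplication by $\chi$ moves $\s$ by $O(M)$. So the modulations above $CM$ in $\chi v$ come from $Q_{>M}v$ alone, and for them $\la\s\ra$ changes by a bounded factor. Since $\hat\chi$ has bounded mass,
\begin{equation}\label{loc}
\|\chi v\|_{X^b}\les M^b\|\chi v\|+\|Q_{>M}v\|_{X^b}.
\end{equation}
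By \eqref{tr} the first term is at most $\sum_L\min(1,L/M)^{1/2}(M/L)^b\|v\|_{X^b}\les\|v\|_{X^b}$. This bound is uniform in $\l$, and for general $v$ the pieces $\chi P_\nu v$ are almost orthogonal. Thus $\chi$ is uniformly bounded on $X^b$, which proves a).

b) The $X^{1-b}$ bound follows from a), and \eqref{loc} gives $\|v\|_{V_\l}\les\|v\|_*$. Also $X^{1-b}\subset C_tL^2_x$, and the energy identity gives
$$\|v(t_0)\|_{L^2_x}^2\le2\,\mathrm{Re}\la\cL v,1_{t<t_0}v\ra\les\|\cL v\|_{N_\l}\|v\|_{V_\l}.$$
It remains to bound $\|v\|_*$.

By duality, the norm of an operator on $N_\l$ can be tested on the functions $M^\e\chi G$ with $\|G\|_{X^{-b}}\le1$. We apply this to $\Pi\cL^{-1}$. The norm $\|\cdot\|_*$ is translation invariant, and $\Pi(\chi G)$ depends only on a part of $G$ of size $\l$. So it is enough to prove
\begin{equation}\label{atom}
\|\cL^{-1}\chi G\|_*\les M^{-\e}\qquad\text{for $G$ of size $\l$ with }\|G\|_{X^{-b}}\le1.
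\end{equation}
For $L>CM$ the function $\chi Q_LG$ has modulation $\approx L$. By \eqref{star} it contributes $O(L^{-1/2}\|Q_LG\|)=O(L^{-\e})$, and these terms sum to $O(M^{-\e})$. The rest, $G'=Q_{\le CM}G$, has $\|G'\|\les M^b$, so we need
\begin{equation}\label{low}
\|\cL^{-1}\chi G'\|_*\les M^{-1/2}\|G'\|.
\end{equation}
If $M\les1$ this follows from \eqref{star}. Otherwise $\l\gg R$ and $|\xi|\approx\l$ on the spectrum of $\chi G'$. The adjoint of \eqref{tr} bounds the first half of the norm, and with it $\|\cL^{-1}\chi G'\|$. This also covers the radii larger than $\l$ in the second half. The other radii are covered by \eqref{kpv}.
\end{proof}

\subsection{Conservation of decay}

Call $q(x)$ \emph{slow at scale $\l$} if $|\partial^\alpha q|\les\l^{-|\alpha|}$ for $|\alpha|\le2$. For such $q$, and $v$ with spectrum in $|\xi|\les\l$, the Leibniz rule gives
\begin{equation}\label{com}
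\|[\Delta,q]v\|+\|[\Delta,w_\l]v\|\les\|v\|.
\end{equation}
The same holds at each fixed time. This is where we use $\g\le1$.

\begin{lemma}\label{dec}
a) If $q$ is slow at scale $\l$, then $qP_{\le C\l}$ is bounded on $V_\l$ and on $X^\beta$, $0\le\beta\le1$, and $P_{\le C\l}\,q$ is bounded on $N_\l$.

b) If $m$ is a multiplier at scale $\nu\les\l$, then $\|w_\nu mF\|_{N_\nu}\les(\l/\nu)^\g\|w_\l F\|_{N_\nu}$.

c) If $v$ has size $\l$, then $\|\cL v\|_{N_\l}+\|\cL(w_\l v)\|_{N_\l}\les\|w_\l\cL v\|_{N_\l}$.
\end{lemma}

\begin{proof}
a) The case $\beta=0$ is clear, $\beta=1$ follows from \eqref{com}, and we interpolate. Since $q$ commutes with $\chi_{R,y}$, this gives the bound on $V_\l$. The last claim is its dual.

b) The function $w_\nu mF$ is an integral, against the kernel of $m$, of translates of $w_\l F$ multiplied by $q_y=w_\nu(x)/w_\l(x-y)$. It is fixed by $P_{\le C\nu}$, and $\la y\ra^{-1}(\nu/\l)^\g q_y$ is slow at scale $\nu$. Now use a).

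c) The first term is bounded by a) with $q=1/w_\l$. For the second, \eqref{com} and Lemma \ref{key} give $\|[\cL,w_\l]v\|_{N_\l}\les\|v\|\les\|\cL v\|_{N_\l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Lemmas \ref{data}, \ref{key} b) and \ref{dec} c) give $E^s\subset C(\R;\DR H^s)$ and $E^s\subset N^s$. Multiplication by $1_I(t)$, or by a function in $C_0^\infty(\R_t)$, is bounded on $X^b$ and commutes with $\chi_{R,y}$, $w_\l$, $\cR$ and $P_\l$. So it is bounded on $N^s$, and in the smooth case also on $E^s$. Since $1_I\to0$ strongly on $X^{-b}$, dominated convergence in $\l$ gives $\|1_IF\|_{N^s}\to0$.

Let $\eta\in C_0^\infty(\R_t)$ equal $1$ on $[0,T]$. By \eqref{com} and Duhamel's formula,
$$\|w_\l e^{-it\Delta}P_\l g\|_{L^2_x}\les\la t\ra\|w_\l P_\l g\|_{L^2_x},$$
and likewise for $\cR g$. Hence $\|\eta e^{-it\Delta}g\|_{E^s}\les\|g\|_{\DR H^s}$. On $I$ the solution equals
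$$U+\eta e^{-i(t-t_0)\Delta}(g-U(t_0)),\qquad U=-i\eta e^t\cL^{-1}(\eta e^{-t}F),$$
and $\|U\|_{E^s}\les\|F\|_{N^s}$.
\end{proof}

\section{Bilinear estimates}\label{sbil}

\subsection{The basic estimate}

\begin{proposition}\label{tri}
Let $u_1$ have spectrum in $|\xi|\les\mu\les\l$, and let $u_2,u_3$ have size $\l$. For all signs $\iota_1,\iota_2,\iota_3$,
$$\Big|\int u_1^{\iota_1}u_2^{\iota_2}u_3^{\iota_3}\,dx\,dt\Big|\les\l^{-1}(\mu\l)^{2\e}\|u_1\|_{X^{1-b}}\|u_2\|_{X^b}\|u_3\|_{X^b},$$
provided that for one index $j$, which may be chosen freely, the norm of $\cR u_j$ is added to that of $u_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: high modulations.} The Strichartz estimate gives $X^{1-b}\subset L^4$. By real interpolation with $L^2$, it also gives $X^\beta\subset L^{2/(1-\beta)}$ for $0\le\beta<\frac12$. Split each $u_j$ at $\la\s\ra=c\l^2$, with $c$ small. If $u_1$ has high modulation, apply H\"older's inequality with $\beta=2\e,b,b$, and use $\|u_1\|_{X^{2\e}}\les\l^{-1+2\e}\|u_1\|_{X^{1-b}}$. If $u_3$ has high modulation, use $\|u_3\|\les\l^{-1+2\e}\|u_3\|_{X^b}$, the embedding $X^b\subset L^{2/(1-b)}$ for $u_2$, and
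$$\|u_1\|_{L^{2/b}}\le\|u_1\|_{L^4}^{1-2\e}\|u_1\|_{L^\infty}^{2\e}\les\mu^{2\e}\|u_1\|_{X^{1-b}}.$$
The case of $u_2$ is symmetric.

Now let $f_j(\z_j)$ be the modulus of the Fourier transform of $u_j^{\iota_j}$, and let $\s_j=\tau_j-\iota_j|\xi_j|^2$. We have to bound $J=\int f_1f_2f_3$ over $\z_1+\z_2+\z_3=0$, when all $\la\s_j\ra<c\l^2$. In this region $|\xi_2|\approx|\xi_3|\approx\l$ and $|\sum\iota_j|\xi_j|^2|\le3c\l^2$. So if $\iota_1=\iota_2$, then $\iota_3=-\iota_1$ and $|\xi_1\cdot\xi_2|\les c\l^2$. Consequently
\begin{equation}\label{trans}
|\xi_1-\xi_2|^2=|\xi_3|^2-4\xi_1\cdot\xi_2\approx\l^2\qquad\text{if }\iota_1=\iota_2.
\end{equation}

\emph{Step 2: reduction to radial functions.} Rotating all three $\xi_j$ by the same angle preserves the measure in $J$. Average over this angle and apply H\"older's inequality in it, with $L^\infty$ for the chosen index and $L^2$ for the other two. This replaces each $f_j$ by a function which is radial in $\xi$. Since $\cR$ acts as the angular derivative in $\xi$ and $H^1(\mathbb S^1)\subset L^\infty$, the new functions are controlled by the norms in the statement. We may therefore assume that the $f_j$ are radial, and forget $\cR$.

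\emph{Step 3: Cauchy--Schwarz.} By symmetry restrict $J$ to $|\s_2|\le|\s_3|$. Let $g_1=\la\s_1\ra^{1-b}f_1$, and $g_j=\la\s_j\ra^bf_j$ for $j=2,3$. Put
$$A=|\xi_1\wedge\xi_2|=|\xi_1\wedge\xi_3|,\qquad\kappa=1-4\e.$$
Then $J^2\le J_1J_2$, where
$$J_1=\int g_1^2g_2^2\,\frac{A^\kappa}{\la\s_3\ra^\kappa}\,d\z_1d\z_2,\qquad
J_2=\int\frac{g_3^2\,\la\s_3\ra^{-2\e}}{A^\kappa\la\s_1\ra^{1+2\e}\la\s_2\ra^{1-2\e}}\,d\z_1d\z_3.$$
In $J_2$ we keep all the restrictions on the frequencies.

In $J_1$ we integrate first in the angle $\theta$ between $\xi_1$ and $\xi_2$, on which $g_1g_2$ does not depend. We have $A/|\s_3|=|\sin\theta|/(2|\cos\theta-a|)$ with $a$ independent of $\theta$. Moving $a$ to the nearest point of $[-1,1]$ only increases this quotient. For $a=\cos\alpha$ it equals
$$\tfrac14\Big|\cot\frac{\theta+\alpha}2+\cot\frac{\theta-\alpha}2\Big|.$$
As $\kappa<1$, its $\kappa$-th power is integrable uniformly in $\alpha$. Thus $J_1\les\|g_1\|^2\|g_2\|^2$.

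In $J_2$ fix $\z_3$, and let $y$ be the component of $\xi_1$ orthogonal to $\xi_3$. Then $|y|\les\mu$ and $A\approx\l|y|$. Also $\s_1+\s_2=-\tau_3-\iota_1|\xi_1|^2-\iota_2|\xi_1+\xi_3|^2$.

If $\iota_1=-\iota_2$, this is an affine function of $\xi_1$, and $d\z_1=d\s_1d\s_2\,dy/(2|\xi_3|)$. The integral of $|y|^{-\kappa}\,dy/|\xi_3|$ is $O(\mu^{1-\kappa}/\l)$.

If $\iota_1=\iota_2$, use polar coordinates $(r,\vartheta)$ for $\xi_1$ centered at $-\xi_3/2$. Then $d\z_1=\frac14d\s_1d\s_2\,d\vartheta$ and $y=r\sin\vartheta$, with $r\approx\l$ by \eqref{trans}. The integral of $|y|^{-\kappa}\,d\vartheta$ is again $O(\mu^{1-\kappa}/\l)$.

In both cases the integral in $\s_1$ is bounded, and the one over $|\s_2|\le|\s_3|$ is $O(\la\s_3\ra^{2\e})$. Hence
$$J_2\les\l^{-1-\kappa}\mu^{1-\kappa}\|g_3\|^2=\l^{-2}(\mu\l)^{4\e}\|g_3\|^2.\qedhere$$
\end{proof}

\subsection{Bilinear estimates on dyadic regions}

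\begin{proposition}\label{dy}
Let $u$ and $v$ have sizes $\mu\les\l$, with $|\cL u|_\mu\le1$ and $|\cL v|_\l\le1$. Let $F=u^\pm v^\pm$.

a) If $F$ has size $\l$, then $|F|_\l\les\l^{-1}\mu^{5\e}$.

b) If $\mu\approx\l$, then $\|w_\l F\|_{X^{-b}}+\|w_\l\cR F\|_{X^{-b}}\les\l^{-1+8\e}$.
\end{proposition}

\begin{proof}
Both $w_\l F$ and $w_\l\cR F$ are sums of products $f^\pm h^\pm$, with $f\in\{u,\cR u\}$ and $h\in\{w_\l v,w_\l\cR v\}$. At most one of the two factors carries $\cR$. The other one takes the extra $\cR$ in Proposition \ref{tri}. As $\cR$ commutes with the radial cutoffs below, we do not display it. By Lemmas \ref{key} b) and \ref{dec} c),
$$\|f\|_{X^{1-b}}+\|w_\mu f\|_{X^{1-b}}\les\mu^\e,\qquad\|f\|_{X^b}+\|h\|_{V_\l}\les1.$$

a) Test against $z$ with $\|z\|_{V_\l}\le1$. After applying $\Pi$ we may assume that $z$ has size $\l$. Let $\psi_\mu=\chi_\mu$, and $\psi_R=\chi_R-\chi_{R/2}$ for dyadic $R>\mu$. Telescoping $\chi_R^3$ gives
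$$1=\psi_\mu\chi_\mu^2+\sum_{R>\mu}\psi_R\big(\chi_R^2+\chi_R\chi_{R/2}+\chi_{R/2}^2\big).$$
Insert this in $\la f^\pm h^\pm,z\ra$, giving $\psi_R$ to $f$ and one of the remaining cutoffs to each of $h$ and $z$. For $R>\mu$ we have $|\psi_R|\les\min(1,|x|/R)$. It follows that $(R/\mu)^\g\psi_R/w_\mu$ is slow at scale $\mu$ for all $R\ge\mu$. Lemma \ref{dec} a) and the definition of $V_\l$ give
$$\|\psi_Rf\|_{X^{1-b}}\les(\mu/R)^\g\mu^\e,\qquad\|\chi_Rh\|_{X^b}+\|\chi_Rz\|_{X^b}\les(R/\l)^\e.$$
By Proposition \ref{tri}, and since $2\e<\g$,
$$|\la f^\pm h^\pm,z\ra|\les\sum_{R\ge\mu}\l^{-1}(\mu\l)^{2\e}(\mu/R)^\g\mu^\e(R/\l)^{2\e}\les\l^{-1}\mu^{5\e}.$$

b) Test against $z$ with $\|z\|_{X^b}\le1$ and spectrum in $|\xi|\les\l$. We use Proposition \ref{tri} with $\mu=\l$. The part $Q_{\le\l^2}z$ has norm $O(\l^{4\e})$ in $X^{1-b}$ and serves as $u_1$. The part $Q_{>\l^2}z$ has size $\l$ and serves as $u_3$, with $u_1=f$.
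\end{proof}

\begin{proof}[Proof of Theorem \ref{bil}]
Let $c_\l=\l^s|\cL P_\l u|_\l$ and $c'_\l=\l^s|\cL P_\l v|_\l$. Since $[\cR,\partial_j]$ is again a spatial derivative, Lemma \ref{dec} b) shows that $\partial_j$ costs a factor $\l$ in $|\cdot|_\l$ on functions of size $\l$. Let $F_{\mu\l}=B(P_\mu u,P_\l v)$. By symmetry we consider only $\mu\le\l$, and then the derivatives cost at most $\mu^{s_c}\l$.

If $\mu\ll\l$, the output has frequencies $\nu\approx\l$. Proposition \ref{dy} a) and Lemma \ref{dec} b) give
$$\nu^s|P_\nu F_{\mu\l}|_\nu\les\mu^{s_c-s+5\e}c_\mu c'_\l.$$
This is summable in $\mu$ and then square summable in $\l$.

If $\mu\approx\l$, then $\nu\les\l$. Proposition \ref{dy} b) and Lemma \ref{dec} b) give
$$\nu^s|P_\nu F_{\mu\l}|_\nu\les\nu^s(\l/\nu)^\g\l^{s_c-2s+8\e}c_\mu c'_\l\les\l^{\max(s,\g)+s_c-2s+8\e}c_\mu c'_\l.$$
If $B$ is a divergence, the derivative can be left on the output. This gains $\nu/\l$ and replaces $\max(s,\g)$ by $s$. By \eqref{A} the final exponent is negative in either case, so we can sum over $\nu\les\l$.
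\end{proof}

The convergent series $\sum F_{\mu\l}$ is what we mean by $B(u,v)$ when $s$ is too small for the pointwise product to be defined. It is local in time.

\section{Estimates involving the $Y$ spaces}\label{sY}

We now prove Theorem \ref{main} b). Let $S_\l$ be the Littlewood--Paley projections for $\la\z\ra$. On functions of $(t,x)$, the operator $\cD$ has $\la\z\ra$ in place of $\la\xi\ra$ in its symbol. (We use this smooth version of the parabolic length of \cite{Be1}, so that the multipliers respect decay in time.)

Let $\phi_p(\xi)$ be a smooth partition of unity at unit scale, indexed by the centers $p$, and let $f_p=\phi_p(D)f$. To $p$ we associate the tubes $\mathcal T=\{l\le t\le l+1,\ x+2tp\in\Omega\}$, where $l$ is an integer and $\Omega$ is a unit lattice square. With $\varphi\in C_0^\infty$ equal to $1$ near $0$, put
$$\|f\|_Y^2=\sum_{p,\mathcal T}\|f_p\|^2_{L^\infty_tL^2_x(\mathcal T)},$$
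$$\|f\|_{Z_\l}=\sup_LL^{1/2}\|Q_Lf\|+\sum_{L\ge\l}L^{1/2}\|Q_Lf\|+\|\la t\ra^5\varphi(\s/\l)f\|_Y.$$
Directly from the definition of $Z^{s,5}$ in \cite[\S3]{Be1},
\begin{equation}\label{Z}
\sum_\l\l^{2s}\sup_LL\|Q_LS_\l f\|^2\les\|f\|^2_{Z^{s,5}}\les\sum_\l\l^{2s}\|S_\l f\|_{Z_\l}^2.
\end{equation}

\emph{Step 1: regularity in time.} Define $\tilde N^s$ and $\tilde E^s$ with $S_\l$ in place of $P_\l$. Each $S_\l$ is a radial multiplier at scale $\l$ which produces functions of size $\l$, and products split into the same low-high and high-high cases. So the proof of Theorem \ref{bil} applies to these spaces word for word. The two expansions of $B$ agree, because functions with compact spectrum are dense in $E^s\cap\tilde E^s$.

For the linear estimate, the only change is that $S_\l$ does not commute with a cutoff $\eta(t)$. The terms $S_\nu\eta S_\l$ and $S_\nu\eta e^{-it\Delta}P_\l$ with $\nu\approx\l$ are bounded as before, using Lemma \ref{dec} b). In the other terms only frequencies $\gtrsim\max(\nu,\l)^2$ of $\eta$ contribute. This gives a rapidly decreasing factor, while by Lemmas \ref{key} a) and \ref{dec} the passage from $|\cdot|_\l$ to $|\cdot|_\nu$ costs only a fixed power.

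The contraction of Section \ref{pf} therefore runs in $E^s\cap\tilde E^s$. In particular the solution has an extension $u\in\tilde E^s$ with compact support in time.

\emph{Step 2: the tube norms.} We claim that if $\la\z\ra\approx\l$ on the spectrum of $f$, then
\begin{equation}\label{Zl}
\|f\|_{Z_\l}\les\sum_{n=0}^5\|\cL(t^nf)\|_{N_\l}.
\end{equation}
Since $\cL=\partial_t-2p\cdot\nabla+i|p|^2+i(\nabla-ip)^2+1$, integrating $(\partial_t-2p\cdot\nabla)|f_p|^2$ along each tube gives
\begin{equation}\label{ftc}
\|f\|_Y^2\les\|f\|^2+\sum_p\int|f_p|\,|\cL f_p|\,dx\,dt.
\end{equation}
Hence \eqref{star} holds with $Y$ in place of $*$. So does \eqref{low}. Indeed, for $M\gg1$ we have $|p|\approx\l$, so Cauchy--Schwarz in time along the tubes gives
$$\sum_{p,\mathcal T}\|(\chi G')_p\|^2_{L^1_tL^2_x(\mathcal T)}\les\frac R\l\sum_p\Big\|\Big\la\frac{x-y}R\Big\ra(\chi G')_p\Big\|^2\les M^{-1}\|G'\|^2.$$
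The last step follows by commuting $x$ with $\phi_p(D)$. We insert this in \eqref{ftc} with $f=\cL^{-1}\chi G'$, and bound $\|f\|$ by \eqref{low}.

The norm $Y$ is translation invariant up to constants, so the proof of \eqref{atom} now gives $\|f\|_Y\les\|\cL f\|_{N_\l}$. Also, by Lemma \ref{key} b),
$$\sum_{L\gtrsim\l}L^{1/2}\|Q_Lf\|\les\l^{-\e}\|f\|_{X^{1-b}}\les\|\cL f\|_{N_\l}.$$
Apply both bounds to each $t^nf$. The first controls $t^nf$ in $Y$. The second, with \eqref{star} for $Y$, controls $t^n(1-\varphi(\s/\l))f$ in $Y$. This proves \eqref{Zl}.

\emph{Step 3: the operator $\cD$.} Let $f=S_\l\cR^ju$ with $j\in\{0,1\}$. Cut $d(x,\cdot)$ off smoothly to $\la\z\ra\approx\l$ and write it as a Fourier integral. This gives
$$\cD f=\int_{\R^3}q_\rho(x)\,(w_\l f)(\cdot-\rho)\,d\rho,\qquad\int\|\partial^\alpha q_\rho\|_{L^\infty}\,d\rho\les\l^{-|\alpha|}\quad\text{for all }\alpha.$$
Replacing $q_\rho$ by $P_1q_\rho$ produces an error $O(\l^{-m}\|w_\l f\|)$ in $H^m(\R^3)$ for every $m$, which is negligible. The remaining function $\tilde f$ has spectrum in $\la\z\ra\approx\l$. By Lemma \ref{dec} and \eqref{com} it satisfies $\|\cL\tilde f\|_{N_\l}\les|\cL S_\l u|_\l$, and so does $f$ itself.

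Commuting $t^n$ with $\cD$ and $S_\l$ only differentiates their symbols in $\tau$, which preserves these bounds, and $t^nu\in\tilde E^s$. So \eqref{Z} and \eqref{Zl} give $\|u\|_{\DR Z^{s,5}}\les\|u\|_{\tilde E^s}$. This proves existence and Lipschitz dependence in b).

\emph{Step 4: uniqueness.} Let $s_c<s'<s$ and $\g'=\min(\g,s')$. The pair $(s',\g')$ satisfies \eqref{A}. We mark its norms by primes and take $2\e<s-s'$. It suffices to show that every $u\in\DR Z^{s,5}$ lies in the space $E^{s'}$ for this pair, since part a) then applies after decreasing $\delta$.

By \eqref{Z}, the functions $u$, $\cD u$ and $\cD\cR u$ lie in $\la\z\ra^{2\e-s}X^{1-b}$. The proof of Lemma \ref{data} works with $\la\z\ra$ in place of $\la\xi\ra$, uniformly in the parameter $\tau$. An operator of weight $1$ in that calculus commutes with $\partial_t$, and its commutator with $\Delta$ has weight $1$. So it is bounded on $X^0$ and $X^1$, and hence on $X^{1-b}$. Therefore $\|w_\l\cR^jS_\l u\|_{X^{1-b}}\les\l^{2\e-s}$. By Lemma \ref{dec} and \eqref{com},
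$$|P_\nu\cL S_\l u|'_\nu\les(\l/\nu)^{\g'}\l^{2\e-s}\qquad\text{for }\nu\les\l,$$
and the other terms vanish. As $\g'\le s'<s-2\e$, summation gives $u\in E^{s'}$. This completes the proof of Theorem \ref{main}.

\section{Proof of Proposition \ref{cex}}\label{scex}

We treat $\bar u\,\partial_1u$; for $u\,\partial_1\bar u$ the limit below is conjugated. Fix $s<a<\g/2$, and let
$$u_0=\l^{-a}v_0,\qquad v_0=\l e^{-\l^2|x|^2/2},\qquad v=e^{-it\Delta}v_0.$$
By Lemma \ref{data}, $\|u_0\|_{\DR H^s}\les\l^{s-a}\to0$. Take $0<s'=\g'<\min(s,a/3)$. For the pair $(s',\g')$ the data have norm $O(\l^{s'-a})$, and Theorem \ref{main} provides a solution $u$. By Step 4 above it coincides with any solution in $\DR Z^{s,5}$. Theorems \ref{lin} and \ref{bil} give, in $L^2_x$,
$$u(T)=\l^{-a}v(T)-i\l^{-2a}\int_0^Te^{-i(T-t)\Delta}(\bar v\,\partial_1v)\,dt+O(\l^{3(s'-a)}),$$
and the error is $o(\l^{-2a})$.

We test against $g=\l^{-1}G(x/\l)$, where $0\le G\in C_0^\infty(\{y_1>1\})$ is not zero. The linear term is negligible, since $|\la v(T),g\ra|\les\|v_0\|_{L^1}\|\hat g\|_{L^1}\les\l^{-2}$. In the quadratic term we may drop the propagator. Indeed $\|\bar v\,\partial_1v\|_{L^1_x}\les\l$, while $\|e^{it\Delta}g-g\|_{L^\infty}\les\l^{-3}$ for $|t|\le T$.

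With $z=1-2i\l^2t$ we have $v=\l z^{-1}e^{-\l^2|x|^2/2z}$. Therefore
$$\l\,(\bar v\,\partial_1v)(t,\l y)=-\frac{\l^6y_1}{z|z|^2}\,e^{-\l^4|y|^2/|z|^2}\longrightarrow\frac{y_1}{8it^3}\,e^{-|y|^2/4t^2},$$
boundedly for $0<t\le T$ and $y$ in the support of $G$. It follows that $|\la u(T),g\ra|\gtrsim\l^{-2a}$ for large $\l$.

On the other hand, $w\approx\l^\g$ on the support of $g$, and $\|(1-P_1)g\|_{L^2}\les\l^{-2}$. So $|\la f,g\ra|\les\l^{-\g}\|f\|_{\DR H^s}$ for every $f$. We conclude that $\|u(T)\|_{\DR H^s}\gtrsim\l^{\g-2a}\to\infty$. \qed

\end{document}
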